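\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem*{re*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\title{Differential Formulas for the Bergman Kernel on Hartogs Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huo computed the Bergman kernel on two families of Hartogs domains by applying a differential operator to the kernel of a slice. We determine when such a formula exists, allowing operators of any order. For one complex parameter and an arbitrary continuous non-harmonic weight, there are exactly three families. For any number of parameters and a Reinhardt weight of polynomial type, a formula exists if and only if the moment map of the weight is birational. In that case a single closed expression gives the operator. It yields, for example, the kernel on
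$$\{|w_1|+|w_2|<1,\ |z|^{2/\alpha}<(1-|w_1|^2-|w_2|^2)^2-4|w_1w_2|^2\},\qquad\alpha>0.$$

\medskip\noindent
{\bf AMS Classification Number:} 32A25, 32A07, 32A36, 14E07.
\end{abstract}
\maketitle

\section{Introduction}
Many explicit Bergman kernels arise by differentiating the kernel of a simpler domain. The inflation principle of Boas, Fu, and Straube \cite{BFS} is one instance. Huo \cite{Huo} found another. Start with a ``base'' domain $\Omega\subseteq\C^{n+m}$, a parameter domain $D\subseteq\C^k$, a weight $\phi:D\to\mathbb R$, and positive numbers $\alpha_1,\dots,\alpha_n$. Form the ``target'' domain
\begin{equation}\label{U}
U=\big\{(z,z',w):w\in D,\ (e^{\alpha_1\phi(w)/2}z_1,\dots,e^{\alpha_n\phi(w)/2}z_n,z')\in\Omega\big\}.
\end{equation}
Theorems 1 and 2 of \cite{Huo} treat $\phi=-\log(1-|w|^2)$ and $\phi=|w|^2$. They obtain $K_U$ from the kernel of a slice of $U$ by a first order operator. Theorems 5 and 6 there treat the same weights in $k$ variables, and iteration produces more examples, including the domains of D'Angelo \cite{DA}.

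Behind such formulas is the fact that certain weighted kernels depend polynomially on the exponent of the weight. This is known for symmetric and homogeneous parameter domains \cite{Roos,AP,IPY}. In the converse direction, Loi, Mossa, and Zuddas \cite{LMZ} proved that a complete K\"ahler curve whose Bergman expansion is finite is a space form. Ebenfelt, Xiao, and Xu \cite{EXX} relate the termination of such expansions to the vanishing of logarithmic terms.

We ask which pairs $(D,\phi)$ admit a differential formula. The following case, treated in Example 4.2, shows the form of our answer.

\smallskip\noindent\textbf{Example.} Put $x_j=|w_j|^2$ and $p=(1-x_1-x_2)^2-4x_1x_2$. Let $\phi=-\log p$ on $D=\{|w_1|+|w_2|<1\}$. This pair does not come from iterating Huo's constructions. However, the functions $\mu_j=x_j\,\partial\phi/\partial x_j$ determine $x$ rationally. The Jacobian of $\log\mu$ with respect to $\log x$ is $(1-x_1-x_2)/p$, and the Bergman kernel on $\{(z,w):w\in D,\ |z|^2<p^\alpha\}$ is
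\begin{equation}\label{intro}
\frac1{\pi^3}\frac{\partial^2}{\partial x_1\partial x_2}\left(\frac{1-x_1-x_2}{p}\cdot\frac{p^{\alpha}}{(p^\alpha-z\bar\zeta)^2}\right)\bigg|_{x_j=w_j\bar\eta_j}.
\end{equation}

\smallskip
Theorem 1 settles the question for $k=1$, with no smoothness, symmetry, or completeness assumption. Theorem 2 settles it in every dimension for Reinhardt weights of polynomial type: a formula exists exactly when $\mu$ is birational, and it always has the shape \eqref{intro}. Birationality of $\mu$ has been studied in other fields, as linear precision of toric patches and as maximum likelihood degree one \cite{GRS,Huh,CC}. For $k\ge2$ we do not classify weights that are not of polynomial type.

Two earlier ideas enter the proof of Theorem 2. For necessity we adapt the theorem of van der Put and Singer \cite{PS} on holonomic sequences with holonomic reciprocal, using the holonomicity of Mellin transforms as in \cite{LS}. For sufficiency we use K. Saito's higher residue pairing \cite{Saito} and move it to a boundary divisor, as in the intersection theory of logarithmic forms \cite{CM,MP,MH}.

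Section 2 reduces the question to weighted kernels. Section 3 states both theorems and proves the first. Section 4 gives examples and the complete list of polynomials in two variables. Sections 5 and 6 prove Theorem 2.

\section{Preliminaries}
Throughout, $\Omega$ is \emph{$n$-star-shaped Hartogs} in the sense of \cite{Huo}: it is stable under $(z,z')\mapsto(\lambda_1z_1,\dots,\lambda_nz_n,z')$ whenever all $|\lambda_j|\le1$. The weight $\phi$ is continuous, and $U_w$ is the slice of \eqref{U} over $w$. We write $K_t(w;\bar\eta)$ for the reproducing kernel of $A^2(D,e^{-t\phi})$ and $K_t(w)$ for its diagonal values. Set
$$E=\sum_{j=1}^n\alpha_j\Big(I+z_j\frac{\partial}{\partial z_j}\Big).$$
For a multi-index $a$, let $t_a=\alpha\cdot(a+\mathbf 1)$, and let $K^a_\Omega$ be the reproducing kernel of the functions $z^aF(z')$ in $A^2(\Omega)$. Thus $EK_\Omega^a=t_aK_\Omega^a$. The first lemma goes back to Ligocka \cite{Ligocka}; compare \cite[Lemma 2.2]{Huo}.

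\begin{lem}\label{sum}
We have $K_U=\sum_aK_{t_a}(w;\bar\eta)K^a_\Omega$ and $K_{U_\eta}=\sum_ae^{t_a\phi(\eta)}K^a_\Omega$.
\end{lem}
\begin{proof}
A function in $A^2(U)$ is an orthogonal sum $\sum z^aF_a(z',w)$. Let $m_a(z')$ be the integral of $|z^a|^2$ over the slice of $\Omega$ at $z'$. Rescaling $z$ gives
$$\|z^aF_a\|^2=\int|F_a(z',w)|^2m_a(z')e^{-t_a\phi(w)}\,dV.$$
The kernel of a product weight is the product of the kernels, which gives the first formula. The same computation with $w$ fixed gives the second.
\end{proof}

We use the weakest notion of a formula: one base, and only on the diagonal.

\begin{de}
The pair $(D,\phi)$ \emph{admits a differential formula} if, for $\Omega=\mathbb B^1$ and $\alpha=1$, there are functions $b_0,\dots,b_d$ on $D$, not all zero, with
$$K_U(z,w;\bar z,\bar w)=\sum_{i=0}^db_i(w)\,E^iK_{U_w}(z;\bar\zeta)\big|_{\zeta=z}.$$
\end{de}

By Lemma \ref{sum}, this says that for $P(t,w)=\sum b_i(w)t^i$,
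\begin{equation}\label{poly}
K_t(w)=P(t,w)e^{t\phi(w)},\qquad t=1,2,3,\dots.
\end{equation}
The next lemma gives the strong form of the formula, as it appears in \cite{Huo}.

\begin{lem}\label{strong}
Suppose $K_t(w;\bar\eta)=P(t;w,\bar\eta)e^{t\phi(w,\bar\eta)}$ for all $t=t_a$, where $P$ is a polynomial in $t$ and $2\operatorname{Re}\phi(w,\bar\eta)\le\phi(w)+\phi(\eta)$. Put $\delta=\phi(w,\bar\eta)-\phi(\eta)$ and $h=(e^{\alpha_1\delta}z_1,\dots,e^{\alpha_n\delta}z_n)$. Then
\begin{equation}\label{formula}
K_U(z,z',w;\bar\zeta,\bar\zeta',\bar\eta)=e^{(\alpha\cdot\mathbf 1)\delta}\,P(E;w,\bar\eta)\,K_{U_\eta}(h,z';\bar\zeta,\bar\zeta').
\end{equation}
\end{lem}
\begin{proof}
The inequality gives $|h_j|e^{\alpha_j\phi(\eta)/2}\le|z_j|e^{\alpha_j\phi(w)/2}$, so $(h,z')\in U_\eta$. Now compare the terms of the two series in Lemma \ref{sum}.
\end{proof}

We also need the Bergman expansion \cite{Tian,Lu,Englis,BBS}.

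\begin{lem}\label{TYZ}
Let $D$ be pseudoconvex. Let $\phi$ be plurisubharmonic on $D$, and real analytic and strictly plurisubharmonic near $w_0$. Then $K_te^{-t\phi}$ and its derivatives at $w_0$ have complete asymptotic expansions as $t\to\infty$. The coefficients are universal polynomials in the derivatives of $\phi$ and in $1/\det(\phi_{i\bar j})$. In Bochner's normal coordinates they are obtained by inverting the Laplace expansion of the Gram matrix of the monomials.
\end{lem}

No regularity is needed away from $w_0$. To pass from a small ball to $D$, one cuts off the peak functions and corrects them by H\"ormander's estimate, and the $\bar\partial$ data are supported where $\phi$ is strictly plurisubharmonic.

\section{Main Results}
For one parameter there are three models $(\Sigma,\Phi)$. We list them with their weighted kernels, writing $X=w\bar\eta$ and taking $\beta>0$:
\begin{align*}
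&\text{(a)}&&\Sigma=\mathbb B^1,&&\Phi=-\beta\log(1-|w|^2),&&K_t=\pi^{-1}(\beta t+1)(1-X)^{-\beta t-2};\\
&\text{(b)}&&\Sigma=\C,&&\Phi=\beta|w|^2,&&K_t=\pi^{-1}\beta t\,e^{\beta tX};\\
&\text{(c)}&&\Sigma=\C,&&\Phi=\beta\log(1+|w|^2),&&K_t=\pi^{-1}(\beta t-1)(1+X)^{\beta t-2}.
\end{align*}
In (c), $\beta$ and $\beta t$ are positive integers. By Lemma \ref{strong}, each model satisfies \eqref{formula} with a first order operator, for every base and every $\alpha$. In (c) we require the $\beta\alpha_j$ to be integers and read the formula by continuity at $X=-1$. Models (a) and (b) give Huo's Theorems 1 and 2. Model (c) with $n=\alpha=\beta=1$ is the inflation principle of \cite{BFS} in the coordinates $(z,zw)$.

\begin{thm}
Let $D\subseteq\C$ be any domain, and let $\phi$ be continuous and not harmonic. Then $(D,\phi)$ admits a differential formula if and only if
$$\phi=\Phi\circ f+\log|g|^2.$$
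Here $(\Sigma,\Phi)$ is one of the models {\rm(a), (b), (c)}, the map $f$ is a biholomorphism from $D$ onto the complement of a closed polar subset of $\Sigma$, and $g$ is holomorphic without zeros.
\end{thm}

For several parameters, put $x_j=|w_j|^2$ and regard Reinhardt functions as functions of $x$.

\begin{de}
The pair $(D,\phi)$ is of \emph{polynomial type} if $D\subseteq\C^k$ is a bounded complete Reinhardt domain and
$$\phi=-\sum_i\beta_i\log p_i(x),\qquad\beta_i>0,$$
is plurisubharmonic on $D$, strictly so at the origin. Here the $p_i$ are finitely many real polynomials, positive on $D$, with $p_i(0)=1$ and $\prod p_i=0$ on $bD$.
\end{de}

The \emph{moment map} $\mu:\C^k\dashrightarrow\C^k$ and its logarithmic Jacobian are the rational expressions
$$\mu_j=x_j\frac{\partial\phi}{\partial x_j},\qquad J=\det\Big(\frac{\partial\log\mu_i}{\partial\log x_j}\Big).$$

\begin{thm}
For a pair of polynomial type, the following are equivalent.
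\begin{enumerate}
\item $(D,\phi)$ admits a differential formula.
\item The moment map $\mu$ is birational.
\item For every real $t\ge0$,
$$K_t(w;\bar\eta)=\frac1{\pi^k}\frac{\partial^k}{\partial x_1\cdots\partial x_k}\big(Je^{t\phi}\big)\Big|_{x_j=w_j\bar\eta_j}.$$
\end{enumerate}
When they hold, \eqref{formula} is valid for every base and every $\alpha$, with the operator of order $k$ given by
$$P(t;w,\bar\eta)=\frac1{\pi^k}\prod_{j=1}^k\Big(\frac{\partial}{\partial x_j}+t\frac{\partial\phi}{\partial x_j}\Big)J\,\Big|_{x_j=w_j\bar\eta_j}.$$
\end{thm}

\begin{proof}[Proof of Theorem 1]
Closed polar sets are removable for square integrable holomorphic functions. If $\phi$ has the stated form, then $F\mapsto g^tf'\cdot(F\circ f)$ is therefore unitary from $A^2(\Sigma,e^{-t\Phi})$ onto $A^2(D,e^{-t\phi})$ for integer $t$. This gives \eqref{poly}. Conversely, assume \eqref{poly} with $\deg_tP\le d$.

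\smallskip\noindent\textbf{Step 1. Regularity.} The coefficients of $P$ are linear combinations of the functions $K_te^{-t\phi}$, $1\le t\le d+1$, so they are continuous. The set $D_0$ where $P(\cdot,w)\ne0$ has discrete complement. We have $t^{-1}\log K_t\to\phi$ on $D_0$, and $t^{-1}\log K_t\le\phi+o(1)$ locally uniformly on $D$. Hence $\phi$ is subharmonic.

The function $y=e^{-\phi}$ satisfies
$$\sum_{i=0}^{d+1}(-1)^i\binom{d+1}{i}K_{t+i}(w)\,y^i=0.$$
Work on a disk where $K_t>0$. Differentiate this equation in $y$ until the next derivative does not vanish identically along $y=e^{-\phi}$. The implicit function theorem then shows that $\phi$ is real analytic on a smaller disk $V$.

Suppose $\phi$ is harmonic on $V$. Then $K_te^{-t\phi}\le K_V$ there, so $P$ is independent of $t$ on $V$. Thus $K_tK_{t+2}=K_{t+1}^2$ on $V$, and on $D$ by analyticity. This forces $P$ to be independent of $t$ everywhere, so $e^\phi=K_2/K_1$ on $D_0$. Then $\phi$ is real analytic on $D_0$, hence harmonic on $D_0$ and on $D$, contrary to our assumption. After shrinking $V$, we therefore have $\phi_{w\bar w}>0$ on $V$.

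\smallskip\noindent\textbf{Step 2. Constant curvature.} Fix a point of $V$. Change the coordinate and subtract a harmonic function to reach Bochner's form
$$\phi=|w|^2+\sum_{i,j\ge2}c_{ij}w^i\bar w^j.$$
These changes preserve \eqref{poly} near the point. The gradient at $0$ of the curvature of $\phi_{w\bar w}|dw|^2$ vanishes exactly when $\gamma=c_{32}$ vanishes.

Let $G_{ij}$ be the Laplace expansion of $\pi^{-1}t^{1+(i+j)/2}\int w^i\bar w^je^{-t\phi}dV$. By Lemma \ref{TYZ},
$$\pi t^{-1}K_t(0)\sim(G^{-1})_{00},\qquad\pi t^{-2}\partial\bar\partial K_t(0)\sim(G^{-1})_{11}.$$
Both $K_t(0)$ and $\partial\bar\partial K_t(0)$ are polynomials in $t$. So the first series stops at $t^{-1}$ and the second at $t^{-2}$. The same holds for the suitably scaled model $\Phi$ having the same $c_{22}$. Here any real $\beta>0$ is allowed in (c), since changing $\beta$ only rescales $t$. Write
$$\phi-\Phi=\gamma w^3\bar w^2+\bar\gamma w^2\bar w^3+c|w|^6+c'|w|^8+\cdots.$$
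A term $w^i\bar w^j$ contributes at order $t^{1-(i+j)/2}$, and the diagonal of $G^{-1}$ is rotation invariant. The omitted terms therefore do not affect that diagonal through order $t^{-3}$.

The entry $(G^{-1})_{00}$ differs from that of the model by $6c\,t^{-2}+O(t^{-3})$, so $c=0$. Using the Gaussian moments $j!$ of $|w|^{2j}$, we find that $G_{00}$ and $G_{11}$ differ from those of the model, to leading order, by
$$(120|\gamma|^2-24c')t^{-3}\qquad\text{and}\qquad(720|\gamma|^2-120c')t^{-3}.$$
To leading order we also have $|G_{01}|=6|\gamma|t^{-3/2}$, $|G_{12}|=24|\gamma|t^{-3/2}$, and $G_{jj}=j!$. The coefficients of $t^{-3}$ in $(G^{-1})_{00}$ and $(G^{-1})_{11}$ are thus
$$24c'-84|\gamma|^2\qquad\text{and}\qquad120c'-396|\gamma|^2.$$
Both vanish, so $\gamma=0$. The curvature is therefore constant on $V$. On a smaller disk, $\phi=\Phi\circ f+\log|g|^2$ for one of the models, with $f$ a local coordinate vanishing at the center. We do not yet know that $\beta$ is an integer in (c).

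\smallskip\noindent\textbf{Step 3. Globalization.} Two polynomials in $t$ with the same asymptotic expansion are equal. Lemma \ref{TYZ} and polarization thus give, on the small disk,
$$K_t(w;\bar\eta)=\sum_jc_{t,j}\,e_{t,j}(w)\overline{e_{t,j}(\eta)},\qquad e_{t,j}=g^tf'f^j,$$
where $\sum c_{t,j}X^j$ is the kernel listed for the model. Positivity forces $c_{t,j}\ge0$, so $\beta$ is an integer in case (c).

Take $t$ large. A reproducing kernel determines its Hilbert space. Hence the nonzero functions $\sqrt{c_{t,j}}\,e_{t,j}$ extend to $D$ and form an orthonormal basis of $A^2(D,e^{-t\phi})$. Taking quotients, $f$ and $g$ extend meromorphically to $D$. In cases (a) and (b), all $e_{t,j}$ are holomorphic and the series converges, so $f$ maps $D$ into $\Sigma$. Letting $t\to\infty$ gives $\phi=\Phi\circ f+\log|g|^2$ off a discrete set.

Let $N(\zeta)$ count the preimages of $\zeta$ under $f$. Orthonormality says that
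$$\int_\Sigma(N-1)\,\zeta^i\bar\zeta^je^{-t\Phi}\,dV=0\qquad\text{whenever }c_{t,i}c_{t,j}\ne0.$$
It follows that $N=1$ almost everywhere. In (a) this follows from the Weierstrass theorem, and in (b) from the fact that a Gaussian measure is determined by its moments. In (c), the functions $\zeta^i\bar\zeta^j(1+|\zeta|^2)^{2-\beta t}$ with $i,j\le\beta t-2$ span an increasing family of spaces whose union is dense in $C(\mathbb P^1)$.

Since $f$ is open, it is injective. In case (c), rotate the sphere so that $f$ omits $\infty$, and change $g$ accordingly. The continuity of $\phi$ now shows that $g$ has no zeros or poles.

Finally, polynomials are dense in $A^2(f(D),e^{-t\Phi})$, so every element of this space extends to $\Sigma$. If $\Sigma\setminus f(D)$ contained a non-polar compact set $F$, there would be a nonzero function in $A^2(\C\setminus F)$ \cite[Section VI]{Carleson}. As $\Phi\ge0$, it would extend to a square integrable entire function, which is impossible.
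\end{proof}

\section{Examples}
\begin{ex}
Let $p=1-x_1-\dots-x_k$ and $\phi=-\log p$. Then $\mu_j=x_j/p$ is birational and $J=1/p$. Theorem 2 gives $K_t=\pi^{-k}(t+1)\cdots(t+k)\,p^{-t-k-1}$, and \eqref{formula} becomes Huo's Theorem 6.
\end{ex}

\begin{ex}
Let $p=(1-x_1-x_2)^2-4x_1x_2$ and $\phi=-\log p$ on $\{|w_1|+|w_2|<1\}$. Since $p=\prod(1\pm\sqrt{x_1}\pm\sqrt{x_2})$, the Taylor coefficients of $\phi$ are nonnegative, and the pair is of polynomial type. One computes
$$x_j=\frac{\mu_j(1+\mu_j)}{(1+\mu_1+\mu_2)(2+\mu_1+\mu_2)},\qquad J=\frac{1-x_1-x_2}{p}.$$
Hence
$$K_t=\frac1{\pi^{2}}\frac{\partial^2}{\partial x_1\partial x_2}\,\frac{1-x_1-x_2}{p^{\,t+1}},$$
and Lemma \ref{sum} gives \eqref{intro}. For $t=0$ this is the known kernel of $D$; see \cite{BFS}. As a check, the substitution $x_1=uv$, $x_2=(1-u)(1-v)$ gives $p=(u-v)^2$ and turns the norms of the monomials into Selberg integrals.

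After two of Huo's steps, $e^{-\phi}$ is a power of a linear function, or an exponential, in one of the variables $x_j$. Here $p$ has two distinct zeros in each variable, so this example is not such an iterate.
\end{ex}

For a single polynomial in two variables, this is the only new example.

\begin{co}
Let $k=2$ and let $(D,-\beta\log p)$ be of polynomial type. It admits a differential formula if and only if, after rescaling and possibly exchanging the variables,
$$p=(1-x_1)^a\big((1-x_1)^d-x_2\big)^b\quad\text{or}\quad p=\big((1-x_1-x_2)^2-4x_1x_2\big)^b.$$
Here $a,d\ge0$ and $b\ge1$ are integers with $a+d\ge1$.
\end{co}
\begin{proof}
By \cite[Theorem 1 and Section 2]{GRS}, $\mu$ is birational exactly when $p$ is equivalent to one of these polynomials. Equivalence here means complex rescaling, multiplication by a Laurent monomial, and invertible monomial substitution.

Our $p$ contains the monomials $1,x_1,x_2$. It is therefore obtained by expanding a listed polynomial at a smooth vertex of its Newton polygon and rescaling. The linear coefficients of $p$ are negative, which fixes the rescaling up to positive factors. Running through the vertices produces only one further form, $(1-x_1)^a(1-x_2(1-x_1)^d)^b$ with $a,d\ge1$. Its domain is unbounded.
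\end{proof}

\begin{ex}
The polynomials $1-x_1-x_2+cx_1x_2$, $0\le c\le1$, join the ball to the bidisk. Only the two endpoints admit a differential formula.
\end{ex}

\section{Several Parameters: Necessity}
From now on $(D,\phi)$ is of polynomial type. Rescale so that $\phi=x_1+\dots+x_k+\psi$ with $\psi=O(|x|^2)$, and put $\theta_j=x_j\partial/\partial x_j$. Then $\mu_j=x_j(1+O(|x|))$. So $J$ is holomorphic at $0$ with $J(0)=1$, and $\mu$ has a local inverse $x(\nu)$ with $x_j(\nu)=\nu_j(1+O(|\nu|))$.

Let $D_+$ be the image of $D$ in $x$-space. Along each ray $\lambda\xi$ in $D_+$, the function $\phi$ is convex in $\log\lambda$. Hence its $\lambda$-derivative is positive along the whole ray. For $s\in\mathbb N_+^k$ put
$$L_s(t)=\int_{D_+}x^se^{-t\phi}\frac{dx_1\cdots dx_k}{x_1\cdots x_k},\qquad\text{so that}\qquad K_t=\frac1{\pi^k}\sum_s\frac{x^{s-\mathbf 1}}{L_s(t)}.$$

For a power series $g(x)$, define $\Lambda(g;s,t)\in\C[s][[1/t]]$ by expanding $ge^{-t\psi}$ and replacing each $x^a$ by $t^{-|a|}\prod_j(s_j)_{a_j}$. Here $(\cdot)_a$ is the Pochhammer symbol. Let $[x^s]$ denote a Taylor coefficient and $\Gamma(s)=\prod\Gamma(s_j)$. Laplace's method and a direct expansion give
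\begin{equation}\label{two}
L_s(t)\sim\Gamma(s)\,t^{-|s|}\Lambda(1;s,t),\qquad[x^s](ge^{t\phi})=\frac{t^{|s|}}{s!}\,\Lambda(g;-s,-t).
\end{equation}
The following rules express integration by parts, shifting $s$, and differentiation in $t$:
\begin{gather}
\Lambda\big(\theta_jg+(s_j-t\mu_j)g;s,t\big)=0,\label{parts}\\
\Lambda(x_jg;s,t)=\frac{s_j}{t}\Lambda(g;s+e_j,t),\label{shift}\\
\partial_t\big(t^{-|s|}\Lambda(g;s,t)\big)=-t^{-|s|}\Lambda(\phi g;s,t).\label{der}
\end{gather}

Let $g$ be holomorphic near $0$. Write $g=g(x(\nu))+\sum(\nu_j-\mu_j)h_j(x,\nu)$, and repeat this division with $-\sum\theta_jh_j$ in place of $g$. All the divisions can be done on one polydisk in the coordinates $(\mu,\nu)$. We obtain formal series $\langle g\rangle(\nu,\epsilon)$ and $H_j(x,\nu,\epsilon)$ in $\epsilon$, with holomorphic coefficients, such that
\begin{equation}\label{reduce}
g-\langle g\rangle=\sum_j(\epsilon\theta_j+\nu_j-\mu_j)H_j,\qquad\langle g\rangle(\nu,0)=g(x(\nu)).
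\end{equation}
By \eqref{parts},
\begin{equation}\label{ratio}
\Lambda(g;\pm s,\pm t)=\langle g\rangle(s/t,\pm1/t)\,\Lambda(1;\pm s,\pm t).
\end{equation}

Let $\Bbbk=\C((1/t))$ and $\mathbb K=\C(s)((1/t))$. Let $\tau_j$ be the automorphism of $\mathbb K$ given by $s\mapsto s+e_j$. By a \emph{shift} we mean any $\tau_1^{n_1}\cdots\tau_k^{n_k}$ with $n\in\mathbb Z^k$.

\begin{lem}\label{unit}
Let $A\in\mathbb K$ be nonzero. Suppose that the shifts of $A$ and of $1/A$ span a finite dimensional space over $\Bbbk(s)$. Then for each $j$ there is $m\ge1$ with $\tau_j^mA/A\in\Bbbk(s)$.
\end{lem}
\begin{proof}
The shifts of $A$ generate a finitely generated field $\mathbb L$ over $\Bbbk(s)$. Let $\mathbb E$ be the algebraic closure of $\Bbbk(s)$ in $\mathbb L$. Both fields are stable under shifts.

On a normal projective model of $\mathbb L$, the divisors of the shifts of $A$ are bounded above and below. They therefore take finitely many values. So some quotient $\tau_j^aA/\tau_j^bA$ with $a>b$ has no zeros or poles, and lies in $\mathbb E$. Thus $\tau_j^{a-b}A/A\in\mathbb E$.

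It remains to show that $\mathbb E=\Bbbk(s)$. Every finite extension of $\Bbbk$ is generated by a root of $t$, so $\Bbbk$ is algebraically closed in $\mathbb K$. The normalization of $\mathbb A^k_\Bbbk$ in $\mathbb E$ is thus a geometrically irreducible finite cover. Its branch divisor is invariant under integer translations, hence empty. By purity of the branch locus the cover is \'etale. It is trivial because affine space is simply connected in characteristic zero.
\end{proof}

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)} in Theorem 2]
Assume \eqref{poly}. The coefficients of $P$ are combinations of the $K_te^{-t\phi}$, so they are holomorphic in $x$ near $0$. By Lemma \ref{TYZ} they are rational in $(w,\bar w)$, and hence in $x$. Choose a polynomial $F$ with $F(0)\neq0$, divisible by all $p_i$, such that they lie in $\C[x,1/F]$.

Put $g=\pi^kx_1\cdots x_kP$. Then $L_s(t)\,[x^s](ge^{t\phi})=1$ for all positive integers $t$. With $A=\Lambda(1;s,t)$, formula \eqref{two} gives
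$$A\cdot\Lambda(g;-s,-t)=s_1\cdots s_k.$$
This holds for all $s\in\mathbb N_+^k$, so it is an identity in $\mathbb K$.

Using \eqref{shift}, extend $\Lambda$ to a $\C(s,t)$-linear map from $R=\C(s,t)[x^{\pm1},1/F]$ to $\mathbb K$. By \eqref{parts}, it factors through the top cohomology of the de Rham complex of $R$ with differential $d+\sum s_j\,d\log x_j-t\,d\phi$. This twisted module is holonomic, so its cohomology is finite dimensional by Bernstein's theorem \cite[Chapter 1]{Bjork}. Up to rational factors, the shifts of $A$ are the $\Lambda(x^n;s,t)$, and the shifts of $1/A$ are the $\Lambda(x^ng;-s,-t)$. Thus Lemma \ref{unit} applies.

By \eqref{shift} and \eqref{ratio}, $\langle x_j^m\rangle(s/t,1/t)\in\Bbbk(s)$ for some $m\geq1$. So $M\langle x_j^m\rangle=N$ with $M,N\in\C[[\epsilon]][\nu]$ and $M\ne0$. Cancel the largest power of $\epsilon$ dividing $M$, and set $\epsilon=0$. We find that $x_j(\nu)^m$ is rational. Hence a power of each $x_j$ is a rational function of $\mu$.

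It follows that two points in a general fiber of $\mu$ differ by a vector $\kappa$ of roots of unity of bounded order. If $\mu$ were not birational, then $\mu(\kappa x)\equiv\mu(x)$ for some such $\kappa\ne\mathbf 1$. This contradicts $\mu(x)=x+O(|x|^2)$.
\end{proof}

\section{Several Parameters: Sufficiency}
Assume now that $\mu$ is birational. Our goal is the identity $\Lambda(1;s,t)\Lambda(J;-s,-t)=1$.

Let $Y=(\C^*)^k\setminus\{\prod p_i=0\}$. Choose a smooth projective compactification $X$ of $Y$ whose boundary $B$ is a simple normal crossing divisor. Set
\begin{gather*}
\Theta=\bigwedge_jd\log x_j,\qquad\Theta'=\bigwedge_jd\log\mu_j=J\Theta,\\
\omega=\sum_js_j\,d\log x_j-t\,d\phi=\sum_j(s_j-t\mu_j)\,d\log x_j.
\end{gather*}
Both $\Theta$ and $\Theta'$ have at most simple poles on $X$.

\begin{lem}\label{poles}
The form $\Theta'$ is regular on $Y$. If $\Theta$ and $\Theta'$ both have a pole along a component $H$ of $B$, then $\ord_Hp_i=0$ for all $i$, and the numbers $\ord_Hx_j$ are nonnegative and not all zero.
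\end{lem}
\begin{proof}
Suppose that $y_1,\dots,y_k$ generate the function field and that $\bigwedge d\log y_j$ has a pole along a prime divisor $H$. Then $\ord_Hy\ne0$, and $\ord_H$ is \emph{monomial in $y$}:
$$\ord_H\sum c_ay^a=\min_{c_a\ne0}\,a\cdot\ord_Hy.$$
Indeed, after a monomial substitution we may assume that only $y_1$ has nonzero order. The residue is then a multiple of $d\log y_2\wedge\dots\wedge d\log y_k|_H$. It is nonzero only if $y_2,\dots,y_k$ are algebraically independent on $H$, and this gives the formula.

Let $\Theta'$ have a pole along $H$. By birationality we may take $y=\mu$.

Suppose first that $\ord_H\mu_j\ge0$ for all $j$. As rational functions of $\mu$, the $p_i$ and $x_j/\mu_j$ are regular and nonzero at $\mu=0$. So they have order zero along $H$. Thus $\ord_Hx=\ord_H\mu$, the divisor $H$ lies in $B$, and the conclusion holds.

Suppose instead that some $\ord_H\mu_j<0$. Then $H\subseteq B$, since $\mu$ is regular on $Y$. If $\Theta$ had a pole along $H$, then $\ord_H$ would be monomial in $x$. This would give $\ord_H\theta_jp_i\ge\ord_Hp_i$ for all $i$, and so $\ord_H\mu_j\ge0$, a contradiction.
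\end{proof}

The residue of $\omega$ along a component $H$ of $B$ is
$$\lambda_H=\sum_js_j\ord_Hx_j+t\sum_i\beta_i\ord_Hp_i.$$
This linear form in $(s,t)$ is not zero. For if all $\ord_Hx_j$ vanish, then the $\ord_Hp_i$ are nonnegative, and they do not all vanish because $H$ lies outside $Y$.

Fix a generic $s\in(0,\infty)^k$. For all but finitely many $t\in\C$, every $\lambda_H$ is nonzero and $\mu=s/t$ has exactly one solution $q\in Y$, which is nondegenerate. For such $t$, the point $q$ is the only zero of $\omega$ as a section of the logarithmic cotangent bundle of $X$. For large $t$ we have $q=x(s/t)$.

\smallskip\noindent\textbf{The residue pairing.} Let $\nabla_\pm=\hbar d\pm\omega\wedge$ act on formal series in $\hbar$ whose coefficients are smooth forms. Let $v$ be a smooth $(1,0)$ vector field with $\omega(v)=1$. Then $\nabla_+\iota_v+\iota_v\nabla_+=1+\hbar\mathcal L_v$, where $\mathcal L_v$ is the Lie derivative. Wherever such a $v$ exists, a $\nabla_+$-closed form $\sigma$ therefore has the primitive
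\begin{equation}\label{prim}
\Psi=\iota_v(1+\hbar\mathcal L_v)^{-1}\sigma.
\end{equation}
For holomorphic $k$-forms $\sigma,\sigma'$ near $q$, define
$$S(\sigma,\sigma')=\int\Psi\wedge\sigma',$$
where the integral is over a small sphere about $q$ and $\nabla_+\Psi=\sigma$ near that sphere.

We have $\hbar\,d(\rho\wedge\rho')=\nabla_+\rho\wedge\rho'\pm\rho\wedge\nabla_-\rho'$. By Stokes' theorem, $S$ depends neither on the sphere nor on the primitive. For the same reason, $S$ vanishes if $\sigma=\nabla_+\rho$ or $\sigma'=\nabla_-\rho$ with $\rho$ a holomorphic $(k-1)$-form. Apply this with $\rho=\sum H_j\iota_{\theta_j}\Theta$ from \eqref{reduce}. For large $t$ we get
\begin{equation}\label{factor}
S(g\Theta,g'\Theta)=\langle g\rangle(s/t,\hbar/t)\,\langle g'\rangle(s/t,-\hbar/t)\,S(\Theta,\Theta).
\end{equation}

The series $S(\Theta,\Theta)$ is not zero. To see this, write $\omega=\sum f_jdz_j$ near $q$ and take $v=\sum\bar f_j\partial_{z_j}/|f|^2$. The coefficient of $\hbar^{k-1}$ is then a nonzero multiple of the Bochner--Martinelli integral for the Grothendieck residue at a nondegenerate zero \cite[Chapter 5, Section 1]{GH}.

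Near a fixed sphere we may use $v=v_0/\omega(v_0)$ with $v_0$ independent of $t$. So the coefficients of $S$ are holomorphic in $t$. For large $t$, differentiating $\nabla_+\Psi=\Theta$ gives $\nabla_+(\phi\Psi-\hbar\partial_t\Psi)=\phi\Theta$. Hence
\begin{equation}\label{flat}
\hbar\,\partial_tS(\Theta,\Theta')=S(\Theta,\phi\Theta')-S(\phi\Theta,\Theta').
\end{equation}

\begin{lem}\label{const}
The series $S(\Theta,\Theta')$ is independent of $t$.
\end{lem}
\begin{proof}
Choose $v$ to be a smooth section of the logarithmic tangent bundle over $X\setminus\{q\}$, and define $\Psi$ by \eqref{prim} with $\sigma=\Theta$. The operators $d$ and $\iota_v$ preserve smooth logarithmic forms. They also preserve the multiples of such forms by a local equation of any component of $B$. So the $(0,k-1)$ part $\Psi_0$ of $\Psi$ is smooth on $X\setminus\{q\}$, and it vanishes along every component of $B$ that is not a pole of $\Theta$.

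The form $\Psi\wedge\Theta'=\Psi_0\wedge\Theta'$ is closed on $Y\setminus\{q\}$. The residue formula gives
\begin{equation}\label{res}
S(\Theta,\Theta')=\pm2\pi i\sum_H\int_H\Psi_0\wedge\operatorname{Res}_H\Theta',
\end{equation}
and only the common poles of $\Theta$ and $\Theta'$ contribute.

By Lemma \ref{poles}, along each common pole $\lambda_H$ is positive and independent of $t$. Let $t_0\in\C$ be arbitrary. For $t$ near $t_0$, the form $\omega$ has no zero on a fixed neighborhood of the common poles. There we may take $v=v_0/\omega(v_0)$ with $v_0$ fixed, and extend $v$ by a partition of unity. The right side of \eqref{res} involves $v$ only on this neighborhood, so each of its coefficients is bounded near $t_0$. Hence each coefficient of $S(\Theta,\Theta')$ is an entire function of $t$.

Now put $x=\xi/t$ and let $t\to\infty$ in $\C$. Near $\xi=s$, the form $\omega$ tends to $\sum(s_j-\xi_j)\,d\log\xi_j$, and both $\Theta$ and $\Theta'$ tend to $\bigwedge d\log\xi_j$. Computing $S$ on a fixed sphere about $\xi=s$ shows that each coefficient is bounded. Liouville's theorem completes the proof.
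\end{proof}

\begin{proof}[Completion of the proof of Theorem 2]
Assume (2). By \eqref{factor}, \eqref{flat}, and Lemma \ref{const},
$$\langle\phi\rangle(\nu,\epsilon)\,\langle J\rangle(\nu,-\epsilon)=\langle\phi J\rangle(\nu,-\epsilon)$$
for generic small positive $\nu$, and hence identically. By \eqref{der} and \eqref{ratio}, the series $\Lambda(1;s,t)\Lambda(J;-s,-t)$ then has zero derivative in $t$. Its constant term is $J(0)=1$, so it equals $1$. For $s\in\mathbb N_+^k$, formula \eqref{two} now gives
$$L_s(t)\sim\frac1{Q_s(t)},\qquad Q_s(t)=s_1\cdots s_k\,[x^s](Je^{t\phi}),$$
and $Q_s$ is a polynomial of degree $|s|$.

We show that this relation is exact. For $\xi$ in the closed simplex $\{\xi\geq0,\ \sum\xi_j=1\}$, the equation $\phi(\lambda\xi)=u$ has a unique solution $\lambda(\xi,u)$ with $\lambda\xi\in D_+$. It is real analytic for $u\ge0$ because the radial derivative of $\phi$ is positive. Thus
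$$M(u)=\int_{\{\phi<u\}}x^{s-\mathbf 1}dx=\frac1{|s|}\int\xi^{s-\mathbf 1}\lambda(\xi,u)^{|s|}d\xi$$
is real analytic on $[0,\infty)$, and $L_s$ is the Laplace transform of $M'$. On the other hand, $1/Q_s$ is the Laplace transform of an exponential polynomial. By Watson's lemma, this exponential polynomial and $M'$ have the same Taylor series at $0$, so they are equal. Therefore $L_sQ_s=1$ for large $t$, and by continuation for all $t\ge0$. Summing over $s$ proves (3) near the origin.

It remains to continue the formula to $D\times D$. By Lemma \ref{poles}, $J$ is regular on $Y$. Since it is also holomorphic at $0$, its poles lie in $\{\prod p_i=0\}$. The kernel $K_t$ is a holomorphic function of $x=(w_j\bar\eta_j)$ on a star-shaped domain. Away from $\{\prod p_i=0\}$, continuation gives $|K_t|=|P|\prod|p_i|^{-t\beta_i}$, with $P$ as in Theorem 2. Take $t$-th roots in $|K_t(w;\bar\eta)|^2\le K_t(w)K_t(\eta)$ and let $t\to\infty$. On a dense set we obtain
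$$\prod_i|p_i(x)|^{-2\beta_i}\le e^{\phi(w)+\phi(\eta)}.$$
So no $p_i$ vanishes at these points $x$, and the inequality holds on all of $D\times D$. This proves (3) and verifies the hypothesis of Lemma \ref{strong}, which yields \eqref{formula}. Finally, (3) implies \eqref{poly}, and hence (1).
\end{proof}

\begin{re*}
The expression in Theorem 2(3) is also correct for $\phi=\|w\|^2$ on $\C^k$, where $J=1$. That weight is not of polynomial type, nor are Huo's iterates with non-integer inner exponents. We do not know whether this expression gives the kernel for every strictly plurisubharmonic Reinhardt weight that admits a differential formula.
\end{re*}

\end{document}
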